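\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tlo}{\tau_{\rm lo}}
\newcommand{\thi}{\tau_{\rm hi}}

\begin{document}

\title{Permanent Segregation and Permanent Integration\\ in a Noisy Two-Dimensional Schelling Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two-dimensional Schelling model, perturbed by random replacements and random swaps of adjacent residents, can remember its initial state forever. For large neighborhoods and tolerances in an explicit interval, it has three linearly independent stationary distributions: one dominated by each color, and one integrated. The two tolerances need not be equal, and the noise may be arbitrarily weak. Below the interval, every initial configuration becomes integrated. Three phases also occur under replacement noise alone.
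\end{abstract}

\section{Introduction}

In Schelling's model~\cite{Sch}, individuals of two colors live on a grid, and those who see less than a fraction $\tau$ of their own color nearby move away. The model is famous for showing that mild preferences can segregate a city. But people also move for reasons unrelated to color. Once such moves are included, does a city's history still matter in the long run, or does every city drift to the same pattern? We show that history can matter forever.

Most rigorous work concerns the model without noise. Brandt et al.~\cite{BIKK} analyzed it on a ring. In two dimensions, with neighborhoods of large radius $w$, Barmpalias, Elwes and Lewis-Pye~\cite{BEL} showed that almost nobody moves when $\tau<1/4$, and that one color takes over for various unequal tolerances. Immorlica, Kleinberg, Lucier and Zadimoghaddam~\cite{IKLZ} proved that monochromatic regions of expected radius $e^{\Theta(w^2)}$ form when $\tau$ is slightly below $1/2$. Omidvar and Franceschetti~\cite{OF1,OF2} widened this range, and Holden and Sheffield~\cite{HS} studied $\tau=1/2$. These results do not describe the long run under noise, which eventually disturbs any pattern of bounded size.

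Less is known with noise. Young~\cite{Young} and Zhang~\cite{Zhang} fix a finite city, let the noise vanish, and find that completely segregated states are selected, whatever the initial state. As is stressed in~\cite{IKLZ}, this limit may say little about a large city. Bhakta, Miracle and Randall~\cite{BMR} treat positive noise, for dynamics designed to be reversible. Barret and Torri~\cite{BT} add spontaneous flips and swaps directly to the threshold rule, which gives an irreversible process. They prove a hydrodynamic limit, and conjecture that its stable state switches from integrated to segregated at a single critical tolerance.

In this paper we add the same two kinds of noise to the model of~\cite{IKLZ}, keep $w$ large but fixed, and study the infinite grid at all times. We find two explicit thresholds $\tlo<\thi$. Below $\tlo$, even a monochromatic city becomes integrated. Between $\tlo$ and $\thi$, a city dominated by either color remains so forever, and an integrated city remains integrated forever. Every $\tau\in(0,1/2)$ lies in this interval for suitable noise rates. The critical point of Barret and Torri is the limit of the interval as swaps become fast. We also prove that the three phases coexist without any swaps, for every $\tau$ slightly below $1/2$ and a suitable range of noise rates.

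Two features of the first result stand out. It needs no symmetry between the colors, since the tolerances may be any two points of the interval. It is also uniform as the noise vanishes. In a large city, therefore, weak noise need not select segregation. It can dissolve segregation, or fail to select anything.

The explanation lies in the shape of the neighborhood. Because it is a square, the tolerance at which a straight boundary between a segregated and an integrated region stands still depends on the direction of the boundary. Inside the interval, integration gains ground across boundaries parallel to an axis, and segregation gains ground across diagonal ones. An enclave of one color inside the other is then removed in two stages. An integrated layer first squeezes it out from two opposite sides. The surrounding color then squeezes out the integrated patch along a diagonal. Both stages take time linear in the size of the enclave, which is fast enough to overcome the noise.

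The intermediate stage is essential to our argument. With equal tolerances, a straight boundary between the two colors has no preferred direction of motion, so neither color can squeeze out the other directly. A second difficulty arises without swaps, where the threshold is the same in all directions to leading order. There we find a dependence on direction in the term of order $1/w$, which is produced by the fluctuations of the boundary.

Section~\ref{sec:model} states the results and Section~\ref{sec:strategy} outlines the proof. Section~\ref{sec:advance} reduces stability to the motion of fronts, which we analyze in Sections~\ref{sec:swaps} and~\ref{sec:noswaps}. Section~\ref{sec:complete} finishes the proofs.

\subsection{Other Related Work}

Toom~\cite{Toom} proved that monotone binary automata which erase finite islands are stable under noise. His criterion fails for centrally symmetric majority rules; see~\cite{SST}. Bennett and Grinstein~\cite{BeG} observed that irreversibility permits phase coexistence on an open set of parameters. The idea that direction-dependent front speeds cause such coexistence appears in the numerical work of Liu, Guo and Evans~\cite{LGE}. Erosion by squeezing appears in~\cite{Toom} and in the automata of Lake and Ro~\cite{LR}. Those rules lack the combination of color symmetry and central symmetry that our model has. G\'acs and T\"orm\"a~\cite{GT} study one-dimensional eroders with more than two levels.

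Our multiscale argument follows the methods of Bramson and Gray~\cite{BrG} and G\'acs~\cite{Gacs}. Block arguments for rapidly stirred systems go back to Durrett and Neuhauser~\cite{DN}.

\section{Model}
\label{sec:model}

The nodes form $\Z^2$ or an $n\times n$ torus, and $\sigma_t(x)\in\{+1,-1\}$ is the spin of node $x$ at time $t$. Let $N(x)$ be the square of side $W=2w+1$ centered at $x$. The \emph{bias} $b_t(x)$ is the average spin in $N(x)$. Fix tolerances $\tau_+,\tau_-\in(0,1/2)$. A node of spin $\pm1$ is \emph{unhappy} if fewer than $\tau_\pm W^2$ nodes of $N(x)$ share its spin. Independent Poisson clocks drive three kinds of events.
\begin{itemize}
\item Each node is \emph{inspected} at rate $\mu$, and changes its spin if it is unhappy.
\item Each node is \emph{replaced} at rate $1$, and receives a uniformly random spin.
\item Each pair of nodes at Euclidean distance $1$ \emph{swaps} spins at rate $\ell^2w^2$.
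\end{itemize}
Thus $\ell w$ is the scale of the distance that a resident travels before being replaced. After a change of time, this is the model of~\cite{IKLZ} with noise of strength $1/\mu$.

\begin{definition}
The model is \emph{$(m,\delta)$-tristable} if, for every node $x$, each of the following has probability at least $1-\delta$:
\begin{itemize}
\item $b_t(x)\ge m-\delta$, when all initial spins are $+1$;
\item $b_t(x)\le -m+\delta$, when all initial spins are $-1$;
\item $|b_t(x)|\le\delta$, when the initial spins are independent and uniform.
\end{itemize}
We require this on $\Z^2$ for all $t\ge w$, and on all sufficiently large tori for $w\le t\le\exp(n^{1/(4\log\log n)})$. The model is \emph{$\delta$-integrating} if $\limsup_{t\to\infty}\Pr[|b_t(x)|>\delta]\le\delta$ for every $x$ and every initial configuration on $\Z^2$.
\end{definition}

Tristability with $\delta<m/2\le1/2$ yields three linearly independent stationary distributions on $\Z^2$. Indeed, limit points of the time-averaged laws are stationary, the three events are disjoint, and each limit gives its own event probability above $1/2$.

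Let $U$ be uniform on $[-1,1]^2$. For $\ell>0$, $\mu\in(0,\infty]$ and a unit vector $\nu$, put $\kappa=\sqrt{1+\mu}$ and
\begin{equation}\label{eq:theta}
\theta_\mu(\nu)=\frac14+\frac1{4\kappa^2}-\frac{1-1/\kappa}{4}\,\E\,\psi\Big(\frac{|\nu\cdot U|}{\ell}\Big),
\qquad \psi(z)=e^{-z}-\frac{e^{-\kappa z}}{\kappa}.
\end{equation}
Terms containing $1/\kappa$ vanish when $\mu=\infty$. Let $\tlo(\mu,\ell)$ be the value at $\nu=(1,1)/\sqrt2$, and let $\thi(\mu,\ell)$ be the value at $\nu=(1,0)$.

\begin{theorem}\label{thm:swaps}
For all $\ell>0$ and $\mu\in(0,\infty]$ we have $\tlo<\thi$. Fix $\ell,\delta>0$ and the tolerances.
\begin{enumerate}
\item[(a)] If $\mu<\infty$ and both tolerances are below $\tlo$, the model is $\delta$-integrating for all large $w$.
\item[(b)] If $\mu<\infty$ and both tolerances lie in $(\tlo,\thi)$, the model is $(\frac{\mu}{1+\mu},\delta)$-tristable for all large $w$.
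\item[(c)] Suppose the tolerances satisfy the condition in (a), respectively (b), for the thresholds with $\mu=\infty$. Then there are $w_0$ and $\mu_0$ such that the model is $\delta$-integrating, respectively $(1,\delta)$-tristable, for all $w\ge w_0$ and all $\mu\in[\mu_0,\infty)$.
\end{enumerate}
Every $\tau\in(0,1/2)$ lies in $(\tlo,\thi)$ for some finite $\mu$ and $\ell$. Every $\tau\in(0,1/4)$ does so for $\mu=\infty$ and some $\ell$.
\end{theorem}

For example, $\mu=\infty$ and $\ell=1/4$ give $\tlo\approx0.177$ and $\thi\approx0.189$. As $\ell\to\infty$, both thresholds tend to $1/(2\sqrt{1+\mu})$, which is the critical point conjectured in~\cite{BT}.

\begin{theorem}\label{thm:noswaps}
Let $\ell=0$ and $\tau_+=\tau_-=(1-\epsilon)/2$, where $\epsilon>0$ is below an absolute constant. For every $\delta>0$ and all large $w$, there is a nonempty open interval of rates $\mu$ for which the model is $(2\epsilon,\delta)$-tristable.
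\end{theorem}

In Theorem~\ref{thm:noswaps} the noise is strong, and the interval that we obtain has length of order $1/w$. Neither theorem classifies all stationary distributions, and we make no claim about tolerances above $\thi$.

\section{Proof Strategy}
\label{sec:strategy}

We say that an event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(w^{-C})$ for every $C$. We write $B(x,r)$ for a closed Euclidean ball. The proof has four steps.

\medskip\noindent\textbf{1.} We represent the negative, integrated and positive phases by three ordered reference processes, driven by the same clocks as the model.

\medskip\noindent\textbf{2.} Suppose that the integrated phase invades the negative one in some direction, and that the positive phase invades the integrated one in some direction. We show that the two upper phases then persist forever (Lemma~\ref{lem:erosion}).

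\medskip\noindent\textbf{3.} With swaps, we compute the density profile of a straight front and show that its threshold depends on its direction (Lemma~\ref{lem:theta}). Large moving discs then serve as barriers for the model (Lemmas~\ref{lem:disc} and~\ref{lem:adv1}).

\medskip\noindent\textbf{4.} Without swaps, we use a randomly moving barrier. It is built from the noise outside a thin strip around the front, so it is independent of the nodes that it sweeps over. We compute its speed to first order in $\mu$ (Lemmas~\ref{lem:speed}--\ref{lem:adv2}).

\section{Advancing Phases}
\label{sec:advance}

We call the clock rings \emph{marks}, let them run over all real times, and attach to each replacement its random spin. An inspection at $x$ \emph{sets} the spin to $+1$ if fewer than $\tau_-W^2$ spins in $N(x)$ are negative. It sets the spin to $-1$ if fewer than $\tau_+W^2$ are positive, and otherwise it does nothing. The two conditions are incompatible, so every mark preserves the coordinatewise order of configurations.

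Fix $\mu_1\le\mu$, and declare each inspection \emph{active} independently with probability $\mu_1/\mu$. We take $\mu_1=\mu$ except in the proof of Theorem~\ref{thm:swaps}(c). The reference processes $\omega^0\le\omega^1\le\omega^2$ obey the swaps and replacements. In $\omega^0$ every inspection sets the spin to $-1$. In $\omega^1$ inspections are ignored. In $\omega^2$ every active inspection sets the spin to $+1$.

The \emph{backward walk} from $(x,t)$ follows the resident of $x$ back through the swaps until it meets a replacement. The marks on this walk determine each $\omega^j_t(x)$. Walks from distinct nodes at time $t$ never meet. Hence the triples $(\omega^0_t(x),\omega^1_t(x),\omega^2_t(x))$ are independent over $x$, with means $-\mu/(1+\mu)$, $0$ and $\mu_1/(1+\mu_1)$.

\begin{definition}
Let $T\ge1$ and $1\le a\le r/4$. Level $j\in\{1,2\}$ \emph{advances along} a unit vector $\nu$ if there is an event of overwhelming probability, determined by the marks in $B(0,2r)\times[-T,T]$, on which the following holds whatever happens elsewhere. If
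\[
\sigma_0\ge\omega_0^{j-1}\text{ on }B(0,r)\quad\text{and}\quad
\sigma_0\ge\omega_0^{j}\text{ on }\{y\in B(0,r):\nu\cdot y\ge a\},
\]
then $\sigma_T(0)\ge\omega^j_T(0)$.
\end{definition}

By central symmetry, a level that advances along $\nu$ also advances along $-\nu$.

\begin{lemma}\label{lem:erosion}
Let $1\le T_0\le w$. Suppose that, uniformly for $T\in[T_0,2T_0]$, level $1$ advances along $\nu_1$ and level $2$ advances along $\nu_2$, with common values of $a$ and $r\le w^{O(1)}$. If $\sigma_0\ge\omega_0^j$ everywhere, then $\sigma_t(x)\ge\omega^j_t(x)$ w.o.p., uniformly over $x\in\Z^2$ and $t\ge w$. The same holds on large tori for $w\le t\le\exp(n^{1/(4\log\log n)})$.
\end{lemma}

The proof is in Appendix~\ref{app:erosion}. It shows that the two-stage erosion described in the introduction repairs isolated failures, and it repeats this argument on larger and larger scales.

\section{Fronts with Swaps}
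\label{sec:swaps}

Assume $\ell>0$. Suppose that one color is removed at rate $\mu$ on one side of a line, and that the line moves into that side at speed $cw$. Following a backward walk suggests that the density of this color at signed distance $zw$ from the line is
\[
f_\mu(z,c)=\frac12\,\E\exp\Big(-\mu\int_0^E\one\{z+Z_v+cv>0\}\,dv\Big).
\]
Here $Z$ is a Brownian motion with generator $\ell^2\,d^2/dz^2$, the variable $E$ is an independent exponential of mean $1$, and $\infty\cdot0=0$. Define $\theta_\mu(\nu,c)=\E f_\mu(\nu\cdot U,c)$.

\begin{lemma}\label{lem:theta}
The function $\theta_\mu(\nu,c)$ is continuous in $(\nu,c)$ and nonincreasing in $c$ and $\mu$. As $c\to\pm\infty$, it converges uniformly to limits that do not depend on $\nu$. At $c=0$ it equals~\eqref{eq:theta}, which decreases strictly as $\nu$ turns from an axis to a diagonal.
\end{lemma}

\begin{proof}
Continuity and monotonicity follow from the definition and dominated convergence. The limits are $1/(2(1+\mu))$ and $1/2$ for finite $\mu$, and $0$ and $1/4$ for $\mu=\infty$. They are uniform by Dini's theorem.

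For finite $\mu$, the Feynman--Kac formula shows that $f=f_\mu(\cdot,0)$ is the bounded $C^1$ solution of $\ell^2f''+\frac12-f-\mu\one\{z>0\}f=0$. Therefore
\[
f(z)=\frac12-\frac{\kappa-1}{2\kappa}e^{z/\ell}\quad(z\le0),\qquad
f(z)=\frac1{2\kappa^2}+\frac{\kappa-1}{2\kappa^2}e^{-\kappa z/\ell}\quad(z>0).
\]
Averaging gives~\eqref{eq:theta}. The case $\mu=\infty$ follows by monotone convergence.

The function $v\mapsto\psi(\sqrt v)$ is strictly convex, since its derivative is $-\frac12\int_1^\kappa e^{-r\sqrt v}\,dr$. For $\nu=(a,b)$ with $a\ge b\ge0$, the density of $|\nu\cdot U|$ equals $1/a$ on $[0,a-b]$ and then falls linearly to zero at $a+b$. Its second moment is $1/3$.

Let $\nu'=(a',b')$ be closer to the diagonal, and let $d$ be the density for $\nu'$ minus the density for $\nu$. Then $d$ starts positive, is nonincreasing up to $a-b$, increases up to $a+b$, and is positive on $(a+b,a'+b')$. Since $\int d=0$, its signs are $+,-,+$. Subtract from $\psi(z/\ell)$ the affine function of $z^2$ that agrees with it at the two sign changes. By strict convexity, the remainder has the same signs as $d$. Since $\int d=\int z^2d=0$, we obtain $\int\psi(z/\ell)\,d(z)\,dz>0$. Hence $\theta_\mu(\nu')<\theta_\mu(\nu)$.
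\end{proof}

Let $T\in[w,2w]$ and $L=wT$. A \emph{moving disc} is a family $G_t=B(Lp(t/T),LR(t/T))$, $0\le t\le T$, where $p$ and $R$ are fixed affine functions and $R>0$ on $[0,1]$. Its speed in the outward normal direction $\nu$, in units of $w$, is $c(\nu)=\nu\cdot p'+R'$.

\begin{lemma}\label{lem:disc}
Fix $\gamma>0$, $\mu_1<\infty$ and $\mu_2\in[\mu_1,\infty]$. Let $G^1$ be a moving disc whose speeds satisfy $\theta_{\mu_2}(\nu,c^1(\nu))>\tau_+$ for all $\nu$. Let $G^2$ be either empty, or a moving disc in the interior of $G^1$ with $\theta_{\mu_1}(\nu,-c^2(\nu))<\tau_-$ for all $\nu$. Uniformly over finite $\mu\in[\mu_1,\mu_2]$, there is an event of overwhelming probability on which the following hold.
\begin{enumerate}
\item[(i)] Every backward walk that starts during $[0,T]$ within distance $\gamma L$ of $\bigcup_tG^1_t$ ends within time $\sqrt w$ and stays within distance $w^{3/2}$ of its start.
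\item[(ii)] If $\sigma_0\ge\omega^j_0$ within distance $\gamma L$ of $G_0^j$ for $j=1,2$, then $\sigma_T(x)\ge\omega^j_T(x)$ whenever $B(x,\gamma L)\subset G^j_T$.
\end{enumerate}
The event is determined by the marks during $[-T,T]$ within distance $2\gamma L$ of $\bigcup_tG^1_t$. If $G^2$ is empty, it does not depend on inspections before time $0$.
\end{lemma}

The proof is in Appendix~\ref{app:disc}. We apply the lemma to discs that creep forward in one direction and retreat quickly in most others.

\begin{lemma}\label{lem:adv1}
Suppose $\theta_{\mu_2}(\nu_1)>\tau_+$ and $\theta_{\mu_1}(\nu_2)<\tau_-$. Then the hypothesis of Lemma~\ref{lem:erosion} holds with $T_0=w$, uniformly over finite $\mu\in[\mu_1,\mu_2]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:theta}, there is $c\in(0,1)$ such that $\theta_{\mu_2}(\nu,c)>\tau_+$ for $\nu$ near $-\nu_1$ and $\theta_{\mu_1}(\nu,-c)<\tau_-$ for $\nu$ near $-\nu_2$. There is also $V_0\ge1$ such that $\theta_{\mu_2}(\nu,-V_0)>\tau_+$ and $\theta_{\mu_1}(\nu,V_0)<\tau_-$ for all $\nu$. For level $j$, let $G^j$ be given by
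\[
R(s)=(2-s)V,\qquad p(s)=\big(R(s)+c(\tfrac12-s)\big)\nu_j .
\]
Its speed $-(V+c)\,\nu\cdot\nu_j-V$ is at most $c$. If $V\ge V_0$ is large enough, the speed is at most $-V_0$ outside the chosen neighborhood of $-\nu_j$. So $G^j$ meets its condition in Lemma~\ref{lem:disc}.

For $j=1$, take $G^2$ empty. For $j=2$, take $G^1_t=B(0,(10-t/T)VL)$, which has speed $-V$. In both cases $G^j_0\subset\{y:\nu_j\cdot y\ge cL/2\}$ and $G_T^j\supset B(0,cL/2)$. Lemma~\ref{lem:disc} with $\gamma=c/4$ shows that level $j$ advances with $a=cL/4$ and $r=20VL$.
\end{proof}

\section{Fronts without Swaps}
\label{sec:noswaps}

Now let $\ell=0$, $\mu\le1/2$ and $T\in[w^{1/10},2w^{1/10}]$. All estimates in this section are uniform for $\mu$ in compact subsets of $(0,1/2]$. Write the common tolerance as
\begin{equation}\label{eq:alpha}
\tau=\frac{1-g}2+\frac{g\alpha}{W},\qquad\text{where } g=\frac{\mu}{2(1+\mu)}.
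\end{equation}
Let $q\ge4$ be an integer, to be chosen later. For level $j$ we use the slope $s=s_j$, where $s_1=1-1/q$ and $s_2=1/q$. We now write nodes as $(x,y)$, and call $h=y-sx$ the \emph{height}. The \emph{strip} consists of the nodes with $|h|\le w^{1/4}$.

Call the color $+1$ \emph{exposed} when $j=1$, and call $-1$ exposed when $j=2$. Let $\omega^*$ equal $\omega^1$ at heights $h\le0$. At heights $h>0$, let it equal the reference that removes the exposed color, namely $\omega^0$ for $j=1$ and $\omega^2$ for $j=2$. Let $\eta^*$ be the indicator of the exposed color in $\omega^*$. Its mean is $1/2$ for $h\le0$ and $1/2-g$ for $h>0$.

Define $\xi(x,t)$ to be $(gW)^{-1}\sum_z(\eta^*_t(z)-\E\eta_t^*(z))$, truncated to $[-\log w,\log w]$. The sum runs over those $z\in N(x,\lfloor sx\rfloor)$ that lie outside the strip and were replaced during $[t-\log^2w,t]$.

Let $JF(x)=W^{-1}\sum_{|x'-x|\le w}F(x')$. For $|\beta|\le1$, our barrier $H(x,t)$ solves the following system, with $x\in\Z$ and $h\in\mathbb R$:
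\begin{equation}\label{eq:front}
\begin{gathered}
\partial_tu=\one\{h\le H\}(1-u)-(1+\mu)\one\{h>H\}u,\qquad u(x,h,0)=\one\{h\le0\},\\
M(x,t)=\int\big(u(x,h,t)-\one\{h\le0\}\big)\,dh,\qquad H=JM+\xi-\beta .
\end{gathered}
\end{equation}
Let $\zeta$ start from $\omega^*_0$ and obey the replacements. In $\zeta$, an inspection at a node with $h>H(x,t)$ sets the spin to the color that is not exposed. All other inspections are ignored.

To describe the speed of $H$, let $S_v$ be a walk from $0$ that jumps at rate $1$ by a uniform element of $\{-w,\dots,w\}$. Put
\[
C_s(d)=(1-|d|)_+(1-s|d|),\qquad \phi_s(v)=\E\,C_s(S_v/W),\qquad
\Gamma_s=\int_0^\infty e^{-v}\Big(\frac1\pi\int_0^v\phi_s\Big)^{1/2}dv .
\]
The function $C_s$ measures the overlap of two neighborhoods centered on a line of slope $s$. It is through this overlap that the direction enters. Note that $0\le\Gamma_s\le1/2$.

\begin{lemma}\label{lem:speed}
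There are absolute constants $c_0,C_0>0$ such that, for large $w$, we have $\Gamma_{s_2}-\Gamma_{s_1}\ge c_0$, and w.o.p.\ $|H(0,t)/t+\beta+\Gamma_s|\le C_0\sqrt\mu$ for all $t\in[T/2,T]$.
\end{lemma}

\begin{lemma}\label{lem:count}
W.o.p., the following holds for all $t\le T$ and all $z=(x,y)\in B(0,w^6)$. If $\beta=\alpha+1/q$ and $h\le H(x,t)$, then at least $\tau W^2$ nodes of $N(z)$ have the exposed color in $\zeta_t$. If $\beta=\alpha-1/q$ and $h>H(x,t)$, then fewer than $\tau W^2$ do.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:speed} and~\ref{app:count}. Fix $q\ge\max(4,10/c_0)$.

\begin{lemma}\label{lem:adv2}
Suppose $C_0\sqrt\mu\le1/q$ and $-\Gamma_{s_2}+3/q\le\alpha\le-\Gamma_{s_1}-3/q$. Then the hypothesis of Lemma~\ref{lem:erosion} holds with $T_0=w^{1/10}$, $a=1$ and $r=w^5$.
\end{lemma}

\begin{proof}
For $j=1$, take $\beta=\alpha+1/q$ and $z=(0,3)$, and let $\nu_1$ be the downward normal of the line $h=0$. For $j=2$, take $\beta=\alpha-1/q$, $z=(0,-3)$ and the upward normal $\nu_2$. We verify the definition with $z$ in place of the origin. In both cases its hypothesis gives $\sigma_0\ge\zeta_0$ on $B(z,r)$.

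By Lemma~\ref{lem:speed}, throughout $[T/2,T]$ we have $H(0,t)\ge t/q$ for $j=1$ and $H(0,t)\le-t/q$ for $j=2$. W.o.p.\ the node $z$ is replaced during this interval, and then $\zeta_T(z)=\omega^j_T(z)$.

A \emph{dependence path} runs back from $(z,T)$ to time $0$, and at each inspection it may jump within the neighborhood of the inspected node. The expected number of paths with $k$ jumps is at most $(W^2T)^k/k!$. Taking $k=w^3$ shows that w.o.p.\ all paths stay in $B(z,r)$.

We claim that $\sigma\ge\zeta$ on these paths, and argue by induction over their marks. For $j=1$, Lemma~\ref{lem:count} shows that no inspection with $h\le H$ sets $\sigma$ to $-1$, while the other inspections set $\zeta$ to $-1$. For $j=2$, it shows that every inspection with $h>H$ sets $\sigma$ to $+1$. Moreover, in this case no inspection sets $\sigma$ to $-1$. This is because $\zeta\ge\omega^1$, and w.o.p.\ every relevant neighborhood has at least $\tau W^2$ positive spins in $\omega^1$ throughout $[0,T]$. Thus $\sigma_T(z)\ge\omega^j_T(z)$.

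For the required event, we ask that all dependence paths stay in $B(z,r)$, that every node of $B(z,r)$ be replaced during $[-T,0]$, and that the implication in the definition hold. Given the first two conditions, the third depends only on the marks in $B(z,r)\times[-T,T]$.
\end{proof}

\section{Completing the Proofs of Theorems~\ref{thm:swaps} and~\ref{thm:noswaps}}
\label{sec:complete}

\paragraph{Tristability.}
Suppose that the hypothesis of Lemma~\ref{lem:erosion} holds, and that it also holds with the colors exchanged. Starting from all $+1$, we get $\sigma_t\ge\omega_t^2$ on $N(x)$ w.o.p. Hoeffding's inequality then gives $b_t(x)\ge\mu_1/(1+\mu_1)-\delta/2$ w.o.p. The start from all $-1$ is symmetric. Independent uniform spins can be realized as $\sigma_0=\omega^1_0$. The lemma and its mirror image then give $\sigma_t=\omega^1_t$ on $N(x)$, and so $|b_t(x)|\le\delta$, w.o.p.

For Theorem~\ref{thm:swaps}(b), apply Lemma~\ref{lem:adv1} with $\mu_1=\mu_2=\mu$, with $\nu_1$ along an axis and $\nu_2$ along a diagonal. For the corresponding part of (c), take $\mu_2=\infty$. Choose $\mu_0=\mu_1$ so large that $\tlo(\mu_1,\ell)$ is below both tolerances and $1/(1+\mu_1)<\delta/2$.

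For Theorem~\ref{thm:noswaps}, equation~\eqref{eq:alpha} reads $g=\epsilon/(1-2\alpha/W)$. The interval for $\alpha$ in Lemma~\ref{lem:adv2} has length at least $4/q$. It corresponds to an interval of rates $\mu=2g/(1-2g)$ within $O(1/w)$ of $2\epsilon/(1-2\epsilon)$. These rates satisfy $\mu\le1/2$ and $C_0\sqrt\mu\le1/q$ when $\epsilon$ is small, and $\mu/(1+\mu)=2g\to2\epsilon$.

\paragraph{Integration.}
Take $\mu_2=\mu$ for Theorem~\ref{thm:swaps}(a), and $\mu_2=\infty$ for the corresponding part of (c). By Lemma~\ref{lem:theta}, there is $c>0$ with $\theta_{\mu_2}(\nu,c)>\tau_+$ for all $\nu$. Apply Lemma~\ref{lem:disc} with $G^1_t=B(0,(1/8+t/T)cL)$, $G^2$ empty and $\gamma=c/8$.

Fix a node $x$ and a large time $t$, and let $x_i=x+(i\lfloor cL/4\rfloor,0)$. Call $(i,k)$ \emph{open} if the event of the lemma, translated to $(x_i,t-kT)$, occurs. Call it \emph{good} if $\sigma\ge\omega^1$ on $B(x_i,cL/4)$ at time $t-kT$. If $(i,k)$ is open and good, then both sites $(i\pm1,k-1)$ are good.

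The range of dependence of the open sites is bounded independently of $w$. Such a field dominates an independent one whose density tends to $1$ as its own does~\cite{LSS}. The survival probability of oriented percolation also tends to $1$ with the density~\cite{Dur}. Hence, with probability $1-o(1)$, there is an infinite open path that starts at $(1,1)$ and takes steps $(\pm1,1)$.

If an open path from $(1,1)$ reaches layer $k$, let $(i_k,k)$ be the leftmost site reached. It is determined by the swaps, the replacements, and the inspections after time $t-kT$. Given all of these, with a fixed probability $p>0$ there is no inspection in $B(x_{i_k},cL)$ during $[t-(k+1)T,t-kT]$. In that case $(i_k,k)$ is good by Lemma~\ref{lem:disc}(i), and hence so is $(0,0)$. There is one such trial for each $k\le t/T-1$. Therefore
\[
\Pr[(0,0)\text{ is not good}]\le o(1)+(1-p)^{\lfloor t/T\rfloor-1}.
\]
Exchanging the colors and letting $t\to\infty$, we get $\sigma_t=\omega^1_t$ on $N(x)$ with probability $1-o(1)$, as required.

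\paragraph{The range of tolerances.}
Lemma~\ref{lem:theta} gives $\tlo<\thi$. By~\eqref{eq:theta}, both thresholds are continuous in $(\mu,\ell)$, including at $\mu=\infty$. For $\mu=\infty$, their midpoint tends to $1/4$ as $\ell\to0$ and to $0$ as $\ell\to\infty$. For fixed $\ell$, it tends to $1/2$ as $\mu\to0$. The last two assertions of Theorem~\ref{thm:swaps} follow from the intermediate value theorem. \qed

\begin{thebibliography}{99}\small
\bibitem{BEL} G. Barmpalias, R. Elwes and A. Lewis-Pye. Unperturbed Schelling segregation in two or three dimensions. \emph{J. Stat. Phys.} 164, 2016.
\bibitem{BT} F. Barret and N. Torri. Hydrodynamic limit of the Schelling model with spontaneous Glauber and Kawasaki dynamics. arXiv:2302.09866.
\bibitem{BeG} C. Bennett and G. Grinstein. Role of irreversibility in stabilizing complex and nonergodic behavior in locally interacting discrete systems. \emph{Phys. Rev. Lett.} 55, 1985.
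\bibitem{BMR} P. Bhakta, S. Miracle and D. Randall. Clustering and mixing times for segregation models on $\Z^2$. \emph{SODA}, 2014.
\bibitem{BrG} M. Bramson and L. Gray. A useful renormalization argument. In \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}, Birkh\"auser, 1991.
\bibitem{BIKK} C. Brandt, N. Immorlica, G. Kamath and R. Kleinberg. An analysis of one-dimensional Schelling segregation. \emph{STOC}, 2012.
\bibitem{CGS} L. Chen, L. Goldstein and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem{Dur} R. Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12, 1984.
\bibitem{DN} R. Durrett and C. Neuhauser. Particle systems and reaction-diffusion equations. \emph{Ann. Probab.} 22, 1994.
\bibitem{Gacs} P. G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103, 2001.
\bibitem{GT} P. G\'acs and I. T\"orm\"a. Stable multi-level monotonic eroders. \emph{Theory Comput. Syst.} 66, 2022.
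\bibitem{HS} N. Holden and S. Sheffield. Scaling limits of the Schelling model. \emph{Probab. Theory Related Fields} 176, 2020.
\bibitem{IKLZ} N. Immorlica, R. Kleinberg, B. Lucier and M. Zadimoghaddam. Exponential segregation in a two-dimensional Schelling model with tolerant individuals. \emph{SODA}, 2017.
\bibitem{LR} E. Lake and S. Ro. Squeezing codes: robust fluctuation-stabilized memories. arXiv:2509.20730.
\bibitem{Lig} T. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{LSS} T. Liggett, R. Schonmann and A. Stacey. Domination by product measures. \emph{Ann. Probab.} 25, 1997.
\bibitem{LGE} D.-J. Liu, X. Guo and J. Evans. Quadratic contact process: phase separation with interface-orientation-dependent equistability. \emph{Phys. Rev. Lett.} 98, 2007.
\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.
\bibitem{OF1} H. Omidvar and M. Franceschetti. Self-organized segregation on the grid. arXiv:1705.08586.
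\bibitem{OF2} H. Omidvar and M. Franceschetti. Improved intolerance intervals and size bounds for a Schelling-type spin system. arXiv:1811.10677.
\bibitem{Sch} T. Schelling. Dynamic models of segregation. \emph{J. Math. Sociol.} 1, 1971.
\bibitem{SST} J. Swart, R. Szab\'o and C. Toninelli. Peierls bounds from Toom contours. arXiv:2202.10999.
\bibitem{Toom} A. Toom. Stable and attractive trajectories in multicomponent systems. In \emph{Multicomponent Random Systems}, Dekker, 1980.
\bibitem{Young} H. P. Young. \emph{Individual Strategy and Social Structure}. Princeton University Press, 1998.
\bibitem{Zhang} J. Zhang. A dynamic model of residential segregation. \emph{J. Math. Sociol.} 28, 2004.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:erosion}}
\label{app:erosion}

Choose $T\in[T_0,2T_0]$ so that $t/T$ is an integer, and measure time in units of $T$. We always have $\sigma\ge\omega^0$. For integers $s\ge0$, let $X_s(z)$ be the largest $i\le j$ with $\sigma_s(z)\ge\omega^i_s(z)$. Put $X_s\equiv j$ for $s<0$.

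\paragraph{Scales.}
Let $\Lambda=2r/a\ge8$, $D=100\Lambda^2$ and $K_k=\lceil10^4\Lambda^5\rceil(k+1)^2$. Define
\[
m_0=1,\quad a_0=a,\quad m_{k+1}=K_km_k,\quad r_k=rm_k,\quad a_{k+1}=(K_k-2000\Lambda^5)a_k .
\]
Since $\prod_k(1-0.2/(k+1)^2)>1/2$, we have $4a_k\le r_k\le\Lambda a_k$ for all $k$.

For $Y:\Z^2\to\{0,1,2\}$, define $\Phi_kY$ as follows. For $i=1,2$, we have $\Phi_kY(z)\ge i$ if and only if $Y\ge i-1$ on $B(z,r_k)$ and, for $\nu=\nu_i$ or $\nu=-\nu_i$, $Y\ge i$ on $\{y\in B(z,r_k):\nu\cdot(y-z)\ge a_k\}$. The condition for $i=2$ implies that for $i=1$. The map $\Phi_k$ is monotone, has range $r_k$, and fixes constants. It also repairs bounded damage:
\begin{equation}\label{eq:heal}
\text{if $Y\ge i$ outside a ball of radius $xr_k$, with $x\ge1$, then $\Phi_k^hY\ge i$ for $h\ge6\Lambda^2x$.}
\end{equation}
Indeed, the set $\{Y<1\}$ lies in a strip normal to $\nu_1$, whose half-width shrinks by $a_k$ at each step. So this set is empty after at most $2\Lambda x$ steps. For $i=2$, the set $\{Y<2\}$ then lies in a ball of radius $(x+2\Lambda x)r_k$. The same argument along $\nu_2$ removes it in at most $4\Lambda^2x$ further steps.

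\paragraph{Faults.}
Call $(z,s)$ a \emph{$0$-fault} if one of the four events for $\pm\nu_1,\pm\nu_2$, translated to $(z,s)$, fails. Two points are \emph{$k$-close} if they are within $4r_k$ in space and $3m_k$ in time. Call $(z,s)$ a \emph{$(k+1)$-fault} if the window
\[
B(z,(K_k+D)r_k)\times[s-Dm_k,\,s+m_{k+1}]
\]
contains two $k$-faults that are not $k$-close. By induction, whether $(z,s)$ is a $k$-fault depends only on the marks in $B(z,2r_k)\times[s-m_k,s+2m_k]$. So these events are independent for two points that are not $k$-close.

Let $\varepsilon_k$ be the probability of a $k$-fault, and let $V_k$ be the number of integer points in the window. Then $\varepsilon_{k+1}\le V_k^2\varepsilon_k^2$ and $\log V_k=O((k+1)\log((k+2)w))$. Hence
\begin{equation}\label{eq:eps}
\varepsilon_k\le(w^{O(1)}\varepsilon_0)^{2^k}.
\end{equation}

Put $X^0=X$. Let $X^{k+1}_s(z)=j$ if $B(z,Dr_k)\times[s-Dm_k,s]$ contains a $k$-fault, and let $X_s^{k+1}(z)=X^k_s(z)$ otherwise. We claim that
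\begin{equation}\label{eq:claim}
X^k_{s+m_k}(z)\ge\Phi_kX^k_s(z)\quad\text{unless $(z,s)$ is a $k$-fault.}
\end{equation}
For $k=0$ this is the hypothesis of the lemma when $s\ge0$, and it is trivial when $s<0$.

\paragraph{The inductive step.}
Suppose that $(z,s)$ is not a $(k+1)$-fault, and that $\Phi_{k+1}X^{k+1}_s(z)\ge i$, with direction $\nu$. Write $K=K_k$. For $0\le l\le K$, let $Y_l=X^k_{s+lm_k}$. Let $I_l(y)=i$ if $\nu\cdot(y-z)\ge a_{k+1}-la_k$, and $I_l(y)=i-1$ otherwise. Then $\Phi_kI_l\ge I_{l+1}$ and $I_K(z)=i$.

Call $y\in B(z,(K-l)r_k)$ \emph{damaged} at step $l$ if $Y_l(y)<I_l(y)$. At step $0$, damage occurs only where $X^{k+1}_s\ne X^k_s$. Later damage is created only by $k$-faults, and it spreads by at most $r_k$ per step. If the window contains no $k$-fault, we are done. Otherwise, let $(y^*,s^*)$ be one. All the others are $k$-close to it. Let $l_0$ be the least $l\ge0$ with $s+lm_k>s^*+3m_k$, so that no fault acts from step $l_0$ on. There are two cases.
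\begin{itemize}
\item If $s^*\le s+3m_k$, then $l_0\le7$. Up to step $l_0$, all damage lies in $B(y^*,xr_k)$ with $x=D+11$.
\item If $s^*>s+3m_k$, there is no damage at step $0$, and faults act in at most seven consecutive steps. The same conclusion holds with $x=11$.
\end{itemize}
Let $h=\lceil6\Lambda^2x\rceil\le661\Lambda^4$.

Suppose first that $l_0+h\le K$. By~\eqref{eq:heal}, we have $Y_{l_0+h}\ge i-1$ on $B(z,(K-l_0-h)r_k)$. Within that ball, \eqref{eq:heal} also gives $Y_{l_0+h}(y)\ge i$ whenever $\nu\cdot(y-z)\ge a_{k+1}-l_0a_k+hr_k$, because then $I_{l_0}=i$ on $B(y,hr_k)$. The remaining steps move this threshold to
\[
a_{k+1}-(K-h)a_k+hr_k\le(-2000\Lambda^5+2h\Lambda)a_k\le0 .
\]
Hence $Y_K(z)\ge i$.

If $l_0+h>K$, we are in the second case, and $h\le67\Lambda^2$. The damage at step $K$ lies in $B(y^*,Dr_k)$, and $0\le s+m_{k+1}-s^*\le(h+4)m_k\le Dm_k$. So either $z$ is undamaged or $X^{k+1}_{s+m_{k+1}}(z)=j$. This proves~\eqref{eq:claim}.

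\paragraph{Conclusion.}
We have $\Pr[X^k_t(z)\ne X_t(z)]\le\sum_iV_i\varepsilon_i$, which is $O(w^{-C})$ for every $C$ by~\eqref{eq:eps}. On $\Z^2$, take $k$ with $m_k\ge t$. By~\eqref{eq:claim}, $X^k_t(z)=j$ unless $(z,t-m_k)$ is a $k$-fault.

On the torus, take the largest $k$ with $10r_k\le n$. Iterating~\eqref{eq:claim} gives $X^k_t\equiv j$, except with probability $n^2(t+1)\varepsilon_k\le n^2(t+1)e^{-2^k}$. For fixed $w$ we have $\log r_k\sim2k\log k$. Thus $2^k\ge n^{1/(3\log\log n)}$ for large $n$, which finishes the proof. \qed

\section{Proof of Lemma~\ref{lem:disc}}
\label{app:disc}

Let $\zeta_0=\omega^2_0$ within distance $\gamma L$ of $G^2_0$. Let $\zeta_0=\omega^1_0$ at the other nodes within distance $\gamma L$ of $G^1_0$, and let $\zeta_0=-1$ elsewhere. The process $\zeta$ obeys the swaps and replacements. An inspection outside $G^1_t$ sets its spin to $-1$, an active inspection in $G^2_t$ sets its spin to $+1$, and other inspections are ignored. Our event is that (i) holds and that, for all $t\le T$,
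\begin{align}
\#\{y\in N(x):\zeta_t(y)=+1\}&\ge\tau_+W^2\quad\text{for all }x\in G^1_t,\label{eq:E1}\\
\#\{y\in N(x):\zeta_t(y)=-1\}&<\tau_-W^2\quad\text{for all }x\in G^2_t.\label{eq:E2}
\end{align}
Each spin of $\zeta$ is determined by its backward walk. So the event depends on the marks in the way claimed.

\paragraph{The event implies (ii).}
By hypothesis $\sigma_0\ge\zeta_0$. Only the finitely many inspections inside $G^1$ could break this order. As long as the order holds, \eqref{eq:E1} shows that none of them sets $\sigma$ to $-1$, and~\eqref{eq:E2} shows that those inside $G^2$ set $\sigma$ to $+1$. Hence $\sigma_T\ge\zeta_T$. If $B(x,\gamma L)\subset G^j_T$, the backward walk from $(x,T)$ stays in $G^j$ by (i). Therefore $\zeta_T(x)\ge\omega^j_T(x)$.

\paragraph{Short walks.}
A given walk lasts longer than $\sqrt w$ with probability $e^{-\sqrt w}$. It travels distance $w^{3/2}$ in that time with probability $e^{-\Omega(\sqrt w)}$. It suffices to consider walks that start at time $T$, or just before a swap or replacement in the region. The expected number of these is polynomial in $w$, so (i) holds w.o.p.

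\paragraph{Expected counts.}
Let $y\in N(x)$, where $x$ is within distance $1$ of $G^j_t$. Let $Y_v$ be the position at time $t-v$ of the backward walk from $(y,t)$, and let $E$ be its lifetime. Extend the discs to slightly negative times by the same formula. On (i), a walk that reaches time $0$ does so where $\zeta_0\ge\omega_0^j$. For $j=2$ it also never leaves $G^1$. So, for $j=1$ and $j=2$ respectively,
\begin{align*}
\Pr[\zeta_t(y)=+1]&\ge\tfrac12\,\E\exp\Big(-\mu_2\int_0^E\one\{Y_v\notin G^1_{t-v}\}\,dv\Big)-o(1),\\
\Pr[\zeta_t(y)=-1]&\le\tfrac12\,\E\exp\Big(-\mu_1\int_0^E\one\{Y_v\in G^2_{t-v}\}\,dv\Big)+o(1).
\end{align*}

Take any sequence of points $(x,t)$ with $w\to\infty$. Along a subsequence, the distance from $x$ to $\partial G^j_t$, divided by $w$, tends to some $d\in[0,\infty]$, and the outward normal at a nearest boundary point tends to some $\nu$. Then $(G^j_{t-v}-x)/w$ converges locally to $\{z:\nu\cdot z\le d-c^j(\nu)v\}$. For $y$ uniform in $N(x)$, Donsker's theorem shows that $\nu\cdot(Y_v-x)/w$ converges to $\nu\cdot U+Z_v$.

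Since $f_\mu$ is nonincreasing in $z$ and $d\ge0$, the average of the first bound has lower limit at least $\theta_{\mu_2}(\nu,c^1(\nu))$. Likewise, the average of the second has upper limit at most $\theta_{\mu_1}(\nu,-c^2(\nu))$. Thus, for large $w$, the inequalities~\eqref{eq:E1} and~\eqref{eq:E2} hold in expectation with a margin of $\Omega(W^2)$, uniformly in $x$, $t$ and $\mu$.

\paragraph{Concentration.}
We adapt the usual correlation inequality for stirring~\cite{Lig}. Let $\eta=\one\{\zeta=-1\}$, $p_x=\E\eta_t(x)$ and $F(A)=\E\prod_{x\in A}\eta_t(x)$. Apart from swaps, $\eta(x)$ changes to $1$ and to $0$ at deterministic rates $\lambda_x(t)$ and $\lambda'_x(t)$. Hence
\[
\partial_tF(A)=\ell^2w^2\sum_{\{x,y\}}\big(F(A^{xy})-F(A)\big)+\sum_{x\in A}\big(\lambda_xF(A\setminus\{x\})-(\lambda_x+\lambda'_x)F(A)\big).
\]
The first sum runs over adjacent pairs, and $A^{xy}$ is $A$ with $x$ and $y$ exchanged.

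The product $\prod_{x\in A}p_x$ satisfies the same equation, plus a nonnegative term $\ell^2w^2(p_x-p_y)^2\prod_{z\in A\setminus\{x,y\}}p_z$ for each adjacent pair in $A$. The two agree at time $0$, and the off-diagonal coefficients of the equation are nonnegative. So $F(A)\le\prod_{x\in A}p_x$. Expanding $\prod_x(1+(e^s-1)\eta(x))$ now shows that sums of $\eta$ obey Hoeffding's upper tail bound. At each fixed time, \eqref{eq:E1} and~\eqref{eq:E2} therefore hold w.o.p.\ with half the margin.

Apply this on a time grid of mesh at most $w^{-4}$. W.o.p., between consecutive grid times, each relevant neighborhood is touched by at most $w$ swaps, replacements and active inspections. Only these marks can lower the number of negative spins, so~\eqref{eq:E1} follows from the bound at the next grid time. Inspections inside $G^1$ cannot raise that number, so~\eqref{eq:E2} follows from the bound at the previous grid time. None of these estimates depends on $\mu$. \qed

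\section{Proof of Lemma~\ref{lem:speed}}
\label{app:speed}

Here and in Appendix~\ref{app:count}, we apply Hoeffding's inequality on a time grid of mesh $w^{-3}$. The bounds extend to all $t\le T$, because w.o.p.\ no relevant neighborhood receives more than $\log^2w$ marks between grid times. In particular, w.o.p.\ neither the truncation nor the condition of recent replacement affects $\xi$ for $|x|\le w^7$. The letter $C$ denotes absolute constants.

\paragraph{Basic properties.}
Given a bounded $H$, the first line of~\eqref{eq:front} defines $u\in[0,1]$. It is nonincreasing and left-continuous in $h$, and it is nondecreasing in $H$ and in the initial profile. Changing $H$ to $\tilde H$ changes $M(x,t)$ by at most $(1+\mu)\int_0^t|H-\tilde H|(x,t')\,dt'$. Picard iteration therefore gives a unique bounded solution for each bounded input $\xi-\beta$. This solution is monotone in the initial profile and commutes with shifts of $h$.

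If two inputs differ by at most $d_i$ on $\Z\times[i,i+1)$, then
\begin{equation}\label{eq:lip}
|M-\tilde M|\le e^2\sum_id_i .
\end{equation}
To see this, suppose that $\tilde u(x,h,i)\le u(x,h-\Delta,i)$ for all $x,h$. Restart the system at time $i$ from the right-hand profile, with the second input. The result dominates $\tilde u$. By Gronwall's inequality, its barrier is at most $H+\Delta+e^2d_i$ during $[i,i+1)$. So $\tilde u(x,h,t)\le u(x,h-\Delta-e^2d_i,t)$ for $t\in[i,i+1]$, and~\eqref{eq:lip} follows by induction and symmetry.

Zero input gives $H=M=0$. Hence
\begin{equation}\label{eq:size}
|H|,\ |M|\le CT\log w .
\end{equation}
The sums defining $\xi(x,t)$ and $\xi(x+1,t)$ differ in $O(w)$ terms. Together with~\eqref{eq:size}, this gives w.o.p.\ $|H(x,t)-H(x+1,t)|\le w^{-1/3}$ for all $|x|<w^7$ and $t\le T$. Consequently,
\begin{equation}\label{eq:reg}
u(x,h+w^{-1/3},t)\le u(x+1,h,t)\le u(x,h-w^{-1/3},t).
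\end{equation}

\paragraph{Reduction to a linear system.}
Let $Q(x,t)=\int_{h>H(x,t)}u\,dh$. Integrating~\eqref{eq:front} over $h$ gives
\begin{equation}\label{eq:M}
\partial_tM=(J-1)M+\xi-\beta-\mu Q .
\end{equation}
Extend functions of $(x,t)$ by zero to negative times, and write $\Delta_vF(t)=F(t-v)-F(t)$. We have $\one\{h\le H\}-(1+\mu)u\le\partial_tu\le\one\{h\le H\}-u$. Solving these inequalities and integrating over $h>H(x,t)$ yields
\begin{equation}\label{eq:Q}
\int_0^\infty e^{-(1+\mu)v}(\Delta_vH)_+\,dv\le Q\le\int_0^\infty e^{-v}(\Delta_vH)_+\,dv .
\end{equation}

Let $\eta^1$ be the indicator of the exposed color in $\omega^1$. Define, with $M^0(x,0)=0$,
\[
\xi^0(x,t)=\frac1{gW}\sum_{z\in N(x,\lfloor sx\rfloor)}\big(\eta^1_t(z)-\tfrac12\big),\qquad
\partial_tM^0=(J-1)M^0+\xi^0,\qquad H^0=JM^0+\xi^0 .
\]
The joint law of all these fields is invariant under $x\mapsto x+q$. Fix $t_1\in[T/2,T]$. Let $\langle F\rangle$ be the average of $\E F(x,t)$ over $1\le x\le q$ and $0\le t\le t_1$, and let $\|F\|^2=\langle F^2\rangle$. Put $A=1/(2g)$, so that $\|\xi^0\|=A$ and $\mu A=1+\mu$. At each node, $\eta^*$ and $\eta^1$ differ with probability at most $g$, independently over nodes. The strip and the two cutoffs contribute $o(1)$. Since $|\beta|\le\mu A$, we obtain
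\[
\|\xi-\beta-\xi^0\|\le C\sqrt\mu A .
\]

We use the following energy estimate: if $\partial_tF=(J-1)F+f$ and $F(\cdot,0)=0$, then $\|\partial_tF\|\le\|f\|$. To prove it, multiply by $\partial_tF$ and average. On fields with our invariance, $J$ is a self-adjoint contraction. So the term containing $J-1$ integrates to a nonpositive boundary term at $t_1$. In particular, $\|\Delta_vF\|\le v\|f\|$.

Applying this to $M^0$ and to $M-M^0$ gives
\[
\|\Delta_vH^0\|\le(v+2)A,\qquad \|\Delta_v(H-H^0)\|\le C(v+2)\sqrt\mu A+v\mu\|Q\| .
\]
By~\eqref{eq:Q}, $\|Q\|\le CA+\mu\|Q\|$, and so $\|Q\|\le CA$. Using~\eqref{eq:Q} again, with $1-e^{-\mu v}\le\mu v$, we conclude that
\begin{equation}\label{eq:Qlin}
\Big|\langle Q\rangle-\int_0^\infty e^{-v}\big\langle(\Delta_vH^0)_+\big\rangle\,dv\Big|\le C\sqrt\mu A .
\end{equation}

\paragraph{The linear system.}
The covariance of $\xi^0(x,t)$ and $\xi^0(x',t)$ is $A^2[C_s((x-x')/W)+O(1/W)]$. We have $d\xi^0=-\xi^0\,dt+d\mathcal M$, where the martingale $\mathcal M$ has twice this covariance per unit time. Hence $dH^0=(J-1)H^0\,dt+d\mathcal M$, and $H^0(\cdot,0)=\xi^0(\cdot,0)$. Since $J-1$ generates the walk $S$, for $0\le t'\le t$ we get
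\[
\mathrm{Cov}\big(H^0(x,t),H^0(x,t')\big)=A^2\Big[\phi_s(t+t')+\int_{t-t'}^{t+t'}\phi_s+O(T/W)\Big].
\]
Now $\phi_s(t)\le\Pr[|S_t|\le W]$, which tends to $0$ as $t\to\infty$, uniformly in $w$. So, for fixed $v$, the variance of $\Delta_vH^0(x,t)$ is $2A^2\int_0^v\phi_s+o(1)$ as $t,w\to\infty$ with $t\le T$.

This variable is a sum of independent centered contributions, one for each node, each of size $O(AT/W)$. The Wasserstein distance from such a sum to the centered Gaussian of the same variance is at most a constant times the bound on the summands~\cite{CGS}. Therefore
\[
\big\langle(\Delta_vH^0)_+\big\rangle=A\Big(\frac1\pi\int_0^v\phi_s\Big)^{1/2}+o(1).
\]
By dominated convergence, the integral in~\eqref{eq:Qlin} equals $A\Gamma_s+o(1)$. Average~\eqref{eq:M}, using $\langle(J-1)M\rangle=0$ and $\langle\xi\rangle=o(1)$. By~\eqref{eq:size} and~\eqref{eq:reg}, $\E M(x,t_1)$ varies by only $o(1)$ with $x$. Thus, for large $w$,
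\[
\big|\E M(x,t_1)/t_1+\beta+\Gamma_s\big|\le C\sqrt\mu .
\]

\paragraph{Concentration.}
Group the marks into time slices of length $1$. The variable $M(x,t_1)$ depends on at most $2T$ slices. Changing one slice changes $\xi$ by at most $2\log w$, during a time interval of length at most $\log^2w+1$. By~\eqref{eq:lip}, it changes $M$ by at most $C\log^3w$. The bounded differences inequality~\cite{McD} gives
\[
\Pr\big[|M(x,t_1)-\E M(x,t_1)|>\sqrt\mu\,T\big]\le2\exp\big(-\mu T/(C\log^6w)\big).
\]
Take a union bound over $|x|\le w$ and over the time grid, noting that $|\partial_tM|\le CT\log w$. Since $|H-JM|\le\log w+1$, this proves the estimate for $H$.

\paragraph{The two slopes.}
We have $C_{s_2}(d)-C_{s_1}(d)=(s_1-s_2)|d|(1-|d|)_+$ and $s_1-s_2\ge1/2$. The mean of $|d|(1-|d|)$ for a single step $d$ of $S/W$ tends to $1/6$. Keeping only the event that $S$ jumps exactly once, we get $\phi_{s_2}(v)-\phi_{s_1}(v)\ge ve^{-v}/14$ for large $w$. As $0\le\phi_s\le1$, this bounds $\Gamma_{s_2}-\Gamma_{s_1}$ below by an absolute positive constant. \qed

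\section{Proof of Lemma~\ref{lem:count}}
\label{app:count}

Let $\eta$ be the indicator of the exposed color in $\zeta$. For a node $z'=(x',y')$ of height $h'$, put $m_t(z')=\frac12-g+g\,u(x',h',t)$. By~\eqref{eq:size}, the barrier stays inside the strip. So, outside the strip, $\eta=\eta^*$ and $m=\E\eta^*$.

The barrier is determined by the marks outside the strip. Given these marks, the nodes in the strip evolve independently. The mean $p$ of $\eta$ at such a node solves $p'=\frac12-p-\mu\one\{h'>H\}p$. The function $m$ solves the same equation with the same initial value, so it is the conditional mean.

Suppose first that $z=(x,y)$ lies in the strip. We compute $\sum_{N(z)}m_t$. Write $u(x',h',t)=\int_0^1\one\{h'\le\chi(x',v)\}\,dv$, with $\chi$ nonincreasing in $v$. Then $\int_0^1\chi\,dv=M(x',t)$ and $|\chi|\le CT\log w$. Since $s\le1-1/q$, every column of $N(z)$ extends across the strip. Column $x'$ therefore contributes
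\[
\int_0^1\big(\lfloor\chi(x',v)+sx'\rfloor-y+w+1\big)\,dv
\]
to the sum of $u$ over $N(z)$.

Over $q$ consecutive columns, $sx'$ takes each value in $\{0,1/q,\dots,1-1/q\}$ once modulo $1$. By~\eqref{eq:reg}, $\chi(x',v)$ varies by only $o(1)$ over these columns. Hence their average of $\lfloor\chi+sx'\rfloor-(\chi+sx'-\frac12)$ is at most $1/(2q)+o(1)$ in absolute value. Summing over all columns gives
\begin{equation}\label{eq:mean}
\sum_{N(z)}m_t=\frac{1-g}2W^2+gW\big(JM(x,t)-h+\varepsilon\big),\qquad|\varepsilon|\le\frac1{2q}+o(1).
\end{equation}

Next, $\sum_{N(z)}(\eta_t-m_t)-gW\xi(x,t)$ consists of two sums, each with $O(w^{5/4})$ terms. One runs over the nodes of $N(z)$ in the strip, and its terms are conditionally independent and centered. The other runs over the part of $N(z)\,\triangle\,N(x,\lfloor sx\rfloor)$ outside the strip, and its terms are independent and centered. W.o.p.\ both sums are at most $w^{3/4}$ in absolute value. By~\eqref{eq:alpha} and~\eqref{eq:front},
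\[
\sum_{N(z)}\eta_t-\tau W^2=gW\big(H(x,t)-h+\beta-\alpha+\varepsilon'\big),\qquad|\varepsilon'|<1/q .
\]
This proves the lemma for nodes in the strip.

Finally, $\sum_{N(x,y)}m_t$ is nonincreasing in $y$. Apply~\eqref{eq:mean} to the lowest and highest nodes of the strip in column $x$, and use~\eqref{eq:size}. The sum exceeds $\tau W^2$ by $\Omega(w^{5/4})$ below the strip, and falls short of $\tau W^2$ by $\Omega(w^{5/4})$ above it. W.o.p.\ the actual counts are within $O(w\log w)$ of these sums, so the lemma holds outside the strip as well. \qed

\end{document}
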